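# The Euler characteristic transform is a bi-Hölder embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inverse of the Euler characteristic transform (ECT) is stable. For shapes whose normal cycles have bounded mass, the $L^1$ distance between ECTs is bi-Hölder equivalent to the flat distance between normal cycles. This holds in every dimension, with no assumption on topology, reach or triangulation, and is a quantitative form of Fu's uniqueness theorem. We show that the best Hölder exponent decays exponentially with the dimension. We also obtain the optimal convergence rate for curvature measures under $C^0$ perturbations, and approximate reconstruction from finitely many corrupted Euler characteristics.

## 1. Introduction

Fix $d\ge2$, put $n=d-1$, and let $B\subset\mathbb R^d$ be the closed unit ball. The ECT of a compact set $X\subset B$ is
$$E_X(v,t)=\chi(X\cap\{y\cdot v\ge t\}),\qquad (v,t)\in\Sigma:=S^n\times[-2,2].$$
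Applications compare shapes by comparing these functions. This raises two questions: do close shapes have close transforms, and do close transforms come from close shapes? We answer both with one metric on shapes.

A *Legendrian cycle* is an integral $n$-current $T$ supported in $B\times S^n$ that has no boundary and annihilates the contact form $\alpha=v\cdot dy$. For almost every $v$, its slice $T_v$ is a finite sum of point masses with integer weights. Put
$$E_T(v,t)=T_v\{y\cdot v\ge t\}.$$
Fu's uniqueness theorem [Fu; RZ, Ch. 9] says that $E_T$ determines $T$. The *normal cycle* $\mathbf N_X$ is the Legendrian cycle with $E_{\mathbf N_X}=E_X$ almost everywhere. If it exists, we call $X$ a *shape*. Polyhedra, sets of positive reach, subanalytic sets and compact definable sets are shapes [Fu, RZ, CC26].

For a smooth domain, $\mathbf N_X$ is the outward unit normal bundle, and its mass is $\mathbf M(\mathbf N_X)=\int_{\partial X}\prod_i(1+\kappa_i^2)^{1/2}$. In general, the mass measures size and total curvature. The curvature measures of $X$ are obtained by integrating fixed forms over $\mathbf N_X$. We use the flat norm and the dual $C^1$ norm:
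$$\mathbf F(T)=\sup\{T(\omega):|\omega|,|d\omega|\le1\},\qquad \|T\|_*=\sup\{T(\omega):\|\omega\|_{C^1}\le1\}.$$

### Previous results

*Injectivity* of the ECT is proved in [TMB, GLM, CMT]. The general case rests on Schapira's inversion formula [S].

*Forward stability* with constants depending on a triangulation is proved in [ST, DG, G+]. Marsh and Beers [MB] obtained a triangulation-independent bound for embeddings of a fixed one-dimensional complex.

Cohen-Steiner and Commaret proved linear stability of intrinsic volumes in the homotopy distance [CC24]. They recently proved that, under a mass bound, convergence in this distance implies convergence of normal cycles [CC26]. That theorem addresses a question going back to Milnor. It uses compactness and Fu's uniqueness theorem, and gives no rate. Earlier rates for curvature measures assume convexity [HS], reach-type bounds [CCLT], or close tangent planes [CM].

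*Inverse stability* is known for convex bodies, where the ECT encodes the support function [V, HS]. To my knowledge, no quantitative inverse theorem was known for general shapes.

### New results

Write $a\lesssim b$ if $a\le C_db$. Let $\eta(T)$ be the measure of $\{E_T\ne0\}\subset\Sigma$.

**Theorem 1.** *Let $T$ be a Legendrian cycle with $\mathbf M(T)\le M$, where $M\ge1$. Then*
$$\eta(T)\le\|E_T\|_{L^1}\le4\,\mathbf F(T)\lesssim M^{3/2}\eta(T)^{\theta_d},\qquad \theta_d=\frac{7^{1-d}}{12d-8}.$$

Take $T=\mathbf N_X-\mathbf N_Y$. The last inequality uses only the measure of the set of half-spaces on which the two Euler characteristics differ. It therefore also holds with the norm of [MB] in place of $\eta$. By [DG], it holds as well for the persistent homology transform with the integrated 1-Wasserstein distance.

The flat norm controls the bounded-Lipschitz distance between curvature measures. For subanalytic sets and sets of positive reach it also gives $\operatorname{vol}(X\triangle Y)\le4\mathbf F(T)$. Indeed, $\mathbf N_X$ projects to $\partial[X]$, so we can test against $(\int_{-2}^{y_1}f)\,dy_2\wedge\dots\wedge dy_d$ with $|f|\le1$.

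The exponent $\theta_d$ is small, and I do not claim that it is optimal. Its exponential decay, however, is unavoidable.

**Theorem 2.** *For all small $h>0$ there is a Legendrian cycle $T$ with*
$$\mathbf M(T)\lesssim1,\qquad \mathbf F(T)\gtrsim h,\qquad \|E_T\|_{L^1}\lesssim h^{2^{d-1}}.$$
*There are also polyhedra $X,Y\subset\mathbb R^{d+2}$, with normal cycles of mass $\lesssim1$, such that $\mathbf N_X-\mathbf N_Y$ satisfies these same bounds.*

Thus for shapes in $\mathbb R^d$, $d\ge4$, the best exponent lies between $\theta_d$ and $2^{3-d}$.

For $C^0$ perturbations we obtain the exact rate. Following [CC24], call $X$ and $Y$ *$\varepsilon$-close* if there are continuous maps $X\to Y$ and $Y\to X$ moving points by at most $\varepsilon$, whose composites are homotopic to the identities through maps moving points by at most $2\varepsilon$. Two embeddings of one space at uniform distance $\varepsilon$ are an example.

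Let $X$ be a smooth domain, a closed smooth submanifold, or a polyhedron. The multiplicity of $\mathbf N_X$ at a generic normal vector is, up to sign, the Euler characteristic of the local Morse data [GM, KS]. Let $\mathbf M^+(X)$ be the mass computed using the total Betti number of these data instead. Then $\mathbf M^+(X)\ge\mathbf M(\mathbf N_X)$, with equality for smooth shapes, graphs and closed polyhedral surfaces.

**Theorem 3.** *If two such shapes are $\varepsilon$-close and $M=\mathbf M^+(X)+\mathbf M^+(Y)$, then*
$$\|E_X-E_Y\|_{L^1}\le M\varepsilon,\qquad \|\mathbf N_X-\mathbf N_Y\|_*\lesssim M\sqrt\varepsilon .$$
*The exponent $1/2$ is optimal.*

The first inequality follows from the bar-counting argument of [CE, CC24, CC26]. The second is new.

**Corollary 4.** *Let $X$ be an unknown shape with $\mathbf M(\mathbf N_X)\le M$, where $M\ge1$ is known. Suppose $E_X$ is observed at $N$ independent uniform points of $\Sigma$, and an adversary alters at most $\beta N$ of the values. There is an estimator $\hat X$ such that, with probability at least $1-2\exp(-N^{d/(d+1)})$,*
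$$\mathbf F(\mathbf N_{\hat X}-\mathbf N_X)\lesssim M^{3/2}\bigl(\beta+MN^{-1/(d+1)}\bigr)^{\theta_d}.$$

**Method.** The ECT directly sees only one component of $T$. Finitely many quadratic shears of $\mathbb R^d$ bring all the other components into view. The main step shows that a shear preserves smallness of the ECT. We apply the shear one rank at a time, which reduces this step to a statement about curves.

## 2. Preliminaries

We use standard slicing theory [F, §§4.2–4.3]. Slicing can be iterated and commutes with push-forward. For a compactly supported integral 1-current $\Gamma$ and a Lipschitz function $r$,
$$\int\|\langle\Gamma,r,s\rangle\|(W)\,ds=\int_W|dr|\,d\|\Gamma\|,\qquad \langle\Gamma,r,s\rangle(1)=(\partial\Gamma)\{r>s\}.\tag{1}$$
Here $dr$ is evaluated on the unit tangent. Such a current is a sum of Lipschitz arcs and loops, with no cancellation of mass or boundary mass [F, 4.2.25]. Statements about slices are understood for almost every parameter.

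**The first two inequalities of Theorem 1.** The first holds because $E_T$ is integer-valued. For the second, take a test function $\psi$ on $S^n\times(-2,2)$ with $|\psi|\le1$, and set
$$\omega=\Bigl(\int_{-2}^{y\cdot v}\psi(v,t)\,dt\Bigr)\mathrm{vol}_{S^n}.$$
Then $\int\psi E_T=T(\omega)$, $|\omega|\le4$, and $d\omega=\psi\,\alpha\wedge\mathrm{vol}_{S^n}$. Hence $\|E_T\|_{L^1}\le4\mathbf F(T)$.

**Charts.** Choose an orthonormal frame. Where $v_d>0$, put
$$y=(p,y_d),\qquad x=(v_1,\dots,v_n)/v_d,\qquad z=y_d+x\cdot p.$$
Then $\alpha=v_d(dz-p\cdot dx)$. Write $\Omega=dx_1\wedge\dots\wedge dx_n$ and $B_R=\{|x|<R\}$.

Call a locally integral $n$-current $T$ *admissible over* an open set $O\subset\mathbb R^n$ if, in $\{x\in O\}$:

- it has finite mass and no boundary;
- it annihilates $dz-p\cdot dx$;
- on its support, $|p|\le1$ and $z$ is bounded.

Write $T_x$ for its slices and $u_T(x,t)=T_x\{z>t\}$. Let $\eta_O(T)$ be the measure of $\{u_T\ne0\}\subset O\times\mathbb R$. For a Legendrian cycle, $u_T(x,t)=E_T(v,tv_d)$ almost everywhere, up to an irrelevant global sign.

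For a symmetric matrix $A$, define the shear
$$\Phi_A(x,z,p)=\bigl(x+Ap,\ z+\tfrac12p\cdot Ap,\ p\bigr).$$
It preserves $dz-p\cdot dx$, and $\Phi_{A+A'}=\Phi_A\circ\Phi_{A'}$. It is induced by the diffeomorphism $(p,y_d)\mapsto(p,y_d-\frac12p\cdot Ap)$ of $\mathbb R^d$.

**Lemma 5.** *There are finitely many frames and finitely many symmetric matrices $A$ with eigenvalues in $(0,\frac12)$, depending only on $d$, such that every Legendrian cycle satisfies*
$$\|T\|_*\lesssim\max_{\text{frame},\,A}\ \sup_f|(\Phi_{A\#}T)(f\Omega)|.$$
*Here $f$ has compact support in $\{|x|<2\}$ and $\|f\|_{C^1}\le1$.*

*Proof.* Let $\varpi=\sum dx_i\wedge dp_i$. The constant $n$-forms on $\mathbb R^{2n}$ have the Lefschetz decomposition $P\oplus(\varpi\wedge\Lambda^{n-2})$, and the space $P$ of primitive forms is irreducible under $\mathrm{Sp}(2n,\mathbb R)$. So $P$ is spanned by the wedge products of bases of Lagrangian subspaces of covectors.

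The subspaces spanned by $d(x+Ap)_1,\dots,d(x+Ap)_n$ are dense among Lagrangian subspaces. Hence the forms $\Phi_A^*\Omega$ span $P$. They depend polynomially on $A$, so we can choose a basis $\Phi_{A_j}^*\Omega$ with the $A_j$ in any given nonempty open set.

By a partition of unity, it suffices to consider test forms $\omega$ supported in $\{|x|<1,\ |y|<2\}$ in one of finitely many charts. Modulo $dz-p\cdot dx$ and its differential $\varpi$, both of which $T$ annihilates, we can write $\omega=\sum_jf_j\Phi_{A_j}^*\Omega$ with $\|f_j\|_{C^1}\lesssim\|\omega\|_{C^1}$. Now use the functions $f_j\circ\Phi_{A_j}^{-1}$. ∎

**Lemma 6.** *Let $\mu$ be a finite signed sum of point masses and $\zeta$ a real function. Suppose that $t\mapsto\mu\{\zeta>t\}$ vanishes outside a set of measure at most $L<\infty$. Then the atoms can be partitioned into groups of total weight zero, on each of which $\zeta$ varies by at most $L$.*

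*Proof.* The total weight is zero because $L$ is finite. Order the atoms by $\zeta$, and cut at every gap on which the step function vanishes. ∎

We will combine Lemma 6 with a generic projection that separates all pairs of atoms. A similar device is used for sliced Wasserstein distances in [CCO].

## 3. Shears preserve smallness of the transform

In the next lemma, constants may depend on $a$. We will use only finitely many values of $a$, fixed in terms of $d$.

**Lemma 7.** *Let $n=1$, and let $\Gamma$ be admissible over the 4-neighbourhood $I'$ of an interval $I$. Let $m$ be its mass and $\eta=\eta_{I'}(\Gamma)$. For $0<a\le1$ and $K\ge1$,*
$$\eta_I(\Phi_{a\#}\Gamma)\lesssim m/K+K^6\eta.$$

*Proof.* For $\xi\in I$, work in the strip $|x-\xi|<2$ and put
$$r=z+\frac{(x-\xi)^2}{2a},\qquad \sigma=p+\frac{x-\xi}a.$$
Along $\Gamma$ we have $dr=\sigma\,dx$ and $|\sigma|\le3/a$. Let $\mu_s$ be the slice of $\Gamma$ in this strip at $r=s$, and let
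$$U_s(x)=\Gamma_x\{r>s\}=u_\Gamma\bigl(x,\ s-(x-\xi)^2/(2a)\bigr).$$

Apply (1) to the restriction of $\Gamma$ to $\{t<x<\xi+2\}$. This gives
$$\mu_s\{x>t\}=U_s(\xi+2)-U_s(t)\tag{2}$$
for $t=\xi-2$ and for almost every $t$ with $|t-\xi|<2$.

On $\{\sigma=0\}$ we have $x+ap=\xi$ and $r=z+ap^2/2$. Also, $\sigma>0$ forces $x>\xi-1$ on the support. Applying (1) to the restriction to $\{\sigma>0,\ x<\xi+2\}$ therefore gives
$$\mu_s\{\sigma>0\}=U_s(\xi+2)-u_{\Phi_{a\#}\Gamma}(\xi,s).\tag{3}$$

We will show that $\mu_s\{\sigma>0\}$ usually vanishes. As $s$ grows, the atoms of $\mu_s$ move in $x$ with velocity $1/\sigma$. Atoms with opposite signs of $\sigma$ move in opposite directions, so they cannot keep cancelling each other in (2).

Set $h=K^{-4}$ and $\kappa=K^{-1/2}$, and let $c>0$ be a small constant. Call $(\xi,s)\in I\times\mathbb R$ *good* if the following hold.

1. $U_s(\xi\pm2)=0$, and the slices $\Gamma_{\xi\pm2}$ have no atoms with $s\le r\le s+h$.
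2. $\mathbf M(\mu_s)\le K$.
3. All atoms of $\mu_{s+\tau}$ have $|\sigma|>2\kappa$, both for $\tau=0$ and for at least three quarters of the $\tau\in(0,h)$.
4. The mass $\Lambda$ of $\Gamma$ in $\{|x-\xi|<2,\ s<r<s+h\}$ is at most $cK^{-3}$.
5. The average over $\tau\in(0,h)$ of $D(\tau)=|\{x:|x-\xi|<2,\ U_{s+\tau}(x)\ne0\}|$ is at most $chK^{-2}$.

By Fubini's theorem, condition 1 fails on a set of measure $\lesssim\eta+mh$. Using (1) and integrating over $(\xi,s)$, we get
$$\iint\mathbf M(\mu_s)\lesssim m,\quad \iint\|\mu_s\|\{|\sigma|\le2\kappa\}\lesssim m\kappa^2,\quad \iint\Lambda\lesssim mh,\quad \iint D(\tau)\lesssim\eta.$$
In the second estimate, one factor $\kappa$ comes from $|dr|\le|\sigma|$. The other is the length of the interval of $\xi$ for which $|\sigma|\le2\kappa$ at a given point.

Nonzero atoms have mass at least one. By Markov's inequality, the pairs that are not good therefore have measure
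$$\lesssim\eta+mh+\frac mK+m\kappa^2+mhK^3+\frac{\eta K^2}h\lesssim\frac mK+K^6\eta.$$

Fix a good pair. For at least half of the $\tau\in(0,h)$, all atoms of $\mu_{s+\tau}$ have $|\sigma|>2\kappa$ and $D(\tau)\le4chK^{-2}$. Consider such a $\tau$.

By condition 1, the part of $\Gamma$ in $\{|x-\xi|<2,\ s<r<s+\tau\}$ has boundary $\mu_{s+\tau}-\mu_s$. Decompose it into arcs and loops, and discard the loops. By conditions 3 and 4, $|\sigma|>\kappa$ on all the arcs if $c$ is small. On the arcs, define
$$\zeta=x+\frac{s+\tau-r}{\sigma},\qquad\text{so that}\qquad d\zeta=-(s+\tau-r)\frac{d\sigma}{\sigma^2}.$$
The image of the arcs under $\zeta$ has measure $\lesssim h\Lambda/\kappa^2\le chK^{-2}$. For $t$ outside this image,
$$\mu_s\{x+\tau/\sigma>t\}=\mu_{s+\tau}\{x>t\}.$$
By (2) and condition 1, the right side vanishes outside a set of measure $D(\tau)$. Lemma 6 now splits the atoms of $\mu_s$ into groups of weight zero, on each of which $x+\tau/\sigma$ varies by at most $L=CchK^{-2}$. Here $C$ does not depend on $c$.

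If two atoms have opposite signs of $\sigma$, their values of $1/\sigma$ differ by at least $2a/3$. Their values of $x+\tau/\sigma$ are then within $L$ only for a set of $\tau$ of measure at most $3L/a$. There are at most $K^2$ pairs. For small $c$, these sets together have measure at most $h/4$, so we may choose $\tau$ outside all of them.

Then $\sigma$ has constant sign on each group, so $\mu_s\{\sigma>0\}=0$. By (3) and condition 1, $u_{\Phi_{a\#}\Gamma}(\xi,s)=0$. ∎

**Proposition 8.** *Let $T$ be admissible over $B_{4n+3}$, with mass $\lesssim M$ and $\eta_{B_{4n+3}}(T)\le\eta\lesssim1\le M$. For each matrix $A$ of Lemma 5,*
$$\eta_{B_3}(\Phi_{A\#}T)\lesssim M\eta^{7^{-n}}.$$

*Proof.* First consider $A=a\,e_1\otimes e_1$ and a current $T$ admissible over $B_{R+4}$. Slice by $(x_2,\dots,x_n)$ and project to $(x_1,z,p_1)$. This produces admissible 1-currents whose masses integrate to at most $\mathbf M(T)$. Both operations commute with the shear and preserve the function $u$, up to sign. Integrating Lemma 7 gives
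$$\eta_{B_R}(\Phi_{A\#}T)\lesssim M/K+K^6\eta_{B_{R+4}}(T).$$
Optimizing $K$ shows that a ratio $q=\eta_{B_{R+4}}(T)/M\lesssim1$ is replaced by a ratio $\lesssim q^{1/7}$. The mass grows by a bounded factor.

By rotation, the same holds in any direction. Each $A$ in Lemma 5 is a sum of $n$ such rank-one matrices, so we iterate $n$ times. ∎

## 4. Proof of Theorem 1

**Lemma 9.** *Let $T$ be admissible over $B_3$, with mass at most $M$, $M\ge1$, and $\eta_{B_3}(T)\le\eta$. For $f$ as in Lemma 5,*
$$|T(f\Omega)|\lesssim M(M^5\eta)^{1/(6n+2)}.$$

*Proof.* We may assume $0<M^5\eta\le1$. Let $0<h\le1$ and $K\ge1$.

For $x\in B_2$ and $w\in B_1$, slice $T$ along the lines parallel to $w$. Let $\Gamma_{x,w}$ be the part over the segment $[x,x+hw]$, oriented so that its boundary is $T_{x+hw}-T_x$. For each $w$ we have $\int\mathbf M(\Gamma_{x,w})\,dx\le hM$.

On $\Gamma_{x,w}$, with running point $(\bar x,z,p)$, put
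$$\zeta=z+(x+hw-\bar x)\cdot p,\qquad\text{so that}\qquad d\zeta=(x+hw-\bar x)\cdot dp.$$
The integral current $\zeta_\#\Gamma_{x,w}$ has mass at most $h\mathbf M(\Gamma_{x,w})$. Consequently $T_x\{z+hw\cdot p>t\}$ vanishes outside a set of $t$ of measure at most
$$\ell(x,w)=|\{t:u_T(x+hw,t)\ne0\}|+h\mathbf M(\Gamma_{x,w}).$$
Let $\ell(x)$ be the average of $\ell(x,w)$ over $w$. Then $\int_{B_2}\ell\le\eta+Mh^2$.

Suppose $\mathbf M(T_x)\le K$. For two atoms differing by $(\Delta z,\Delta p)$, the proportion of $w\in B_1$ satisfying
$$|\Delta z+hw\cdot\Delta p|\le\lambda(|\Delta z|+h|\Delta p|)$$
is $\lesssim\lambda$. Take $\lambda=cK^{-2}$ with $c$ small. We can then choose $w$ so that this inequality fails for every pair and $\ell(x,w)\le2\ell(x)$. The groups given by Lemma 6 have weight zero and diameter $\lesssim K^2\ell(x)/h$. Hence
$$|T_x(f)|\lesssim K^3\ell(x)/h.$$

The remaining $x$ form a set of measure at most $M/K$. The function $g(x)=T_x(f)$ has compact support. For a test function $\psi(x)$, the identity $\partial T=0$ gives
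$$\Bigl|\int g\,\partial_i\psi\Bigr|=|T(\psi\,df\wedge\iota_{\partial_i}\Omega)|\lesssim M\|\psi\|_\infty.$$
So $g$ has total variation $\lesssim M$. Sobolev's inequality gives $\|g\|_{n/(n-1)}\lesssim M$, where the norm is the sup norm if $n=1$. By Hölder's inequality,
$$|T(f\Omega)|\le\int|g|\lesssim K^3(\eta/h+Mh)+M(M/K)^{1/n}.$$
Take $h=\sqrt{\eta/M}$ and $K=M(M^5\eta)^{-n/(6n+2)}$. ∎

Now let $T$ be as in Theorem 1. By the constancy theorem, the total weight $T_v(1)$ does not depend on $v$. If it is nonzero, then $\eta(T)\ge|S^n|$, and the bound $\mathbf F(T)\le M$ suffices.

Otherwise $E_T$ vanishes for $|t|>1$. In each chart, $T$ is then admissible over $B_{4n+3}$, with mass $\lesssim M$ and $\eta_{B_{4n+3}}(T)\lesssim\eta(T)$. Proposition 8 and Lemmas 9 and 5 give
$$\|T\|_*\lesssim M\bigl(M^6\eta(T)^{7^{-n}}\bigr)^{1/(6n+2)}.$$

Finally, let $|\omega|,|d\omega|\le1$. Extend $\omega$ radially in $v$ and mollify it at scale $\rho$. The result satisfies $\|\omega_\rho\|_{C^1}\lesssim1/\rho$. Since $\partial T=0$, the homotopy formula gives $|T(\omega-\omega_\rho)|\lesssim M\rho$. Optimizing $\rho$,
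$$\mathbf F(T)\lesssim\sqrt{M\|T\|_*}\lesssim M^{3/2}\eta(T)^{7^{-n}/(12n+4)}.\qquad∎$$

## 5. Proof of Theorem 2

We start from a thin pyramid whose transform is a small simplex. We then cancel almost all of that simplex, using pieces with bounded total mass and negligible total volume.

### Cups

Let $P\subset\mathbb R^n\times\mathbb R$ be a finite set whose convex hull meets the vertical axis. A *cup* is a nonempty bounded set of the form
$$Q=\Bigl\{(x,z):\max_{(p,s)\in P}(p\cdot x+s)<z\le c\Bigr\}.$$
Nonempty intersections of cups are cups. All our cups will lie in a fixed bounded region. Put
$$K_Q=\operatorname{conv}P,\qquad K_Q'=\operatorname{conv}(P\cup\{(0,c)\}),\qquad T_Q=\mathbf N_{K_Q'}-\mathbf N_{K_Q}.$$

The apex $(0,c)$ lies directly above a point of $K_Q$. So a half-space that contains the apex and misses $K_Q$ has $v_d>0$. It follows that $E_{T_Q}$ vanishes off the chart, and equals $\mathbf 1_Q$ in the chart.

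The *walls* of $Q$ are the hyperplanes $z=p\cdot x+s$ with $(p,s)\in P\cup\{(0,c)\}$. We call $p$ the *slope* of the wall. Define
$$m(Q)=\sum\mathcal H^{n-j}(\bar Q\cap W_0\cap\dots\cap W_j)\,\bigl|(q_1-q_0)\wedge\dots\wedge(q_j-q_0)\bigr|,\tag{4}$$
where the sum is over all sets of walls $W_0,\dots,W_j$ with affinely independent slopes $q_0,\dots,q_j$. Then
$$\mathbf M(T_Q)\lesssim m(Q),\qquad \operatorname{vol}(K_Q'\setminus K_Q)\lesssim\operatorname{height}(Q)\,m(Q).\tag{5}$$

For the first bound, note that the two normal cycles agree except over the $x$-projection of $\bar Q$. There, each is a sum of products of a face with part of its normal cone. Triangulating the faces gives terms of (4).

For the second, cover $K_Q'\setminus K_Q$ by cones from the apex over the visible $n$-faces of $K_Q$. Such a face corresponds to a vertex $(x,z)$ of $\bar Q$. Its cone has volume $(c-z)/d$ times the volume of its horizontal projection.

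### The covering

Let $p_1,\dots,p_d\in\mathbb R^n$ be the vertices of a regular simplex centred at $0$, with $|p_i|=1/(4d)$. The functions $\lambda_i=z-p_i\cdot x$ are linear coordinates, and their mean is $z$. Consider the cup
$$Q_\emptyset=\{\lambda_1,\dots,\lambda_d>0,\ z\le h\}.$$
Write $\lambda_{(1)}\ge\dots\ge\lambda_{(d)}$ for the sorted coordinates. Set $b_1=h$ and $b_k=b_1\cdots b_{k-1}$ for $k\ge2$. For $3\le k\le d$, let
$$Z_k=Q_\emptyset\cap\{\lambda_{(j)}<b_j\text{ for }3\le j<k,\ \ \lambda_{(k)}\ge b_k\}.$$
The complement of $\bigcup Z_k$ in $Q_\emptyset$ has volume $\lesssim b_1\cdots b_d=h^{2^{d-1}}$.

For dyadic $b$, let $Z_{k,b}=Z_k\cap\{4db\le\lambda_{(k)}<8db\}$. If this set is nonempty, then $b_k\lesssim b\le h$.

For each $b$, translate the lattice $\frac b4\mathbb Z^n\times\frac{b^2}4\mathbb Z$ by an independent uniformly random vector. To each of its points $(x_0,c)$ attach the *lens*
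$$\{c-b^2+b|x-x_0|_\infty<z\le c\}.$$
Lenses are cups. Those of scale $b$ cover $\mathbb R^d$ with bounded overlap. Select all lenses of scale $b$ that meet some $Z_{k,b}$.

The closures of these lenses lie in the set $R_{k,b}$ of points whose $\lambda$-coordinates are within $2b$ of those of a point of $Z_{k,b}$. On $R_{k,b}$,
$$0<\lambda_{(j)}\lesssim b_j\ \ (j<k),\qquad \lambda_{(k)}\asymp b,\qquad |\lambda_{(j)}|\lesssim b\ \ (j>k).\tag{6}$$
In particular, each point lies in $O(1)$ of the sets $R_{k,b}$, and hence in $O(1)$ closed selected lenses.

For a set $S$ of selected lenses, put $Q_S=Q_\emptyset\cap\bigcap_{L\in S}L$. Omitting the empty intersections, define
$$T=\sum_S(-1)^{|S|}T_{Q_S}.$$
By inclusion–exclusion, $E_T$ is the indicator of the uncovered part of $Q_\emptyset$. Hence $\|E_T\|_{L^1}\lesssim h^{2^{d-1}}$.

### The mass

We claim that $\mathbb E\sum_Sm(Q_S)\lesssim1$. Each point lies in $O(1)$ of the sets $\bar Q_S$, so it suffices to count each set of walls once. Sets consisting only of walls of $Q_\emptyset$ contribute $O(1)$.

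Consider any other set of walls. Those belonging to $Q_\emptyset$ cut out a face $F$ of $\bar Q_\emptyset$, possibly the whole simplex. The others are lens walls, with scales $\beta_0\le\dots\le\beta_l$ and slopes $q_0,\dots,q_l$, where $|q_i|\le\beta_i$. The points counted in (4) lie in $F\cap R$, where $R=\bigcap_iR_{k_i,\beta_i}$ for suitable $k_i$.

Fix $F$, the $k_i$, the scales and the slopes. There are $O(1)$ possible slopes at each scale. The $i$-th wall belongs to a periodic family
$$z-q_i\cdot x\in\phi_i+\tfrac14\beta_i^2\mathbb Z.$$
The forms $z-q_i\cdot x$ are linearly independent, so the random phases $\phi_i$ are independent and uniform.

The Jacobian of these forms on $F$ is $\lesssim\beta_1\cdots\beta_l$. The wedge product in (4) satisfies the same bound. By the coarea formula, the expected contribution is
$$\lesssim\frac{(\beta_1\cdots\beta_l)^2}{\beta_0^2\beta_1^2\cdots\beta_l^2}\operatorname{vol}_F(F\cap R)=\frac{\operatorname{vol}_F(F\cap R)}{\beta_0^2}.$$

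If $z=h$ is among the walls, both determinants gain a factor $\beta_0$. These contributions sum to $O(1)$ by bounded overlap.

Otherwise $F$ is defined by the vanishing of some of the $\lambda_i$. Put $(k,b)=(k_0,\beta_0)$. By (6), none of the $k$ largest coordinates vanishes on $R_{k,b}$, and so
$$\operatorname{vol}_F(F\cap R_{k,b})\lesssim b_1\cdots b_{k-1}\,b=b_kb.$$
Summing over the other scales costs only a constant, again by bounded overlap. The total is $\lesssim\sum_k\sum_{b\gtrsim b_k}b_k/b\lesssim1$, which proves the claim.

Fix translations for which $\sum_Sm(Q_S)\lesssim1$. By (5), $\mathbf M(T)\lesssim1$.

Write $C_S=K'_{Q_S}\setminus K_{Q_S}$. The pyramid $C_\emptyset$ has volume $\asymp h$. For $S\ne\emptyset$, the cup $Q_S$ has height at most $h^2$. By (5) and Stokes' theorem,
$$|T(y_1\,dy_2\wedge\dots\wedge dy_d)|=\Bigl|\sum_S(-1)^{|S|}\operatorname{vol}C_S\Bigr|\ge ch-Ch^2.\tag{7}$$
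Thus $\mathbf F(T)\gtrsim h$.

### Realization by sets

Choose distinct unit vectors $e_S\in\mathbb R^2$, and piecewise linear functions $g_S\ge0$ on $K'_{Q_S}$ that vanish exactly on $K_{Q_S}$. The graphs
$$G_S=\{(y,\epsilon g_S(y)e_S):y\in C_S\}\subset\mathbb R^{d+2}$$
are pairwise disjoint and miss $\mathbb R^d\times\{0\}$. Let $X$ be the union of the cube $[-\frac1{2d},\frac1{2d}]^d\times\{0\}$ and the $G_S$ with $|S|$ even. Define $Y$ in the same way with $|S|$ odd. Both are compact polyhedra. Their normal cycles are the sums of those of the pieces, where $\mathbf N$ is extended additively.

Let $\epsilon\to0$. Then $\mathbf N_{G_S}$ tends in flat norm to the normal cycle of $C_S\times\{0\}$. The masses converge too. Indeed, on a fixed triangulation, the mass is the sum over simplices of their volume times the integral of the absolute Morse index over their normal sphere. The index at a generic direction is eventually constant.

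The limiting mass is $\lesssim\mathbf M(T_{Q_S})+\operatorname{vol}C_S\lesssim m(Q_S)$. Thus $\mathbf N_X$ and $\mathbf N_Y$ have mass $\lesssim1$ for small $\epsilon$.

Almost every half-space of $\mathbb R^{d+2}$ meets $\mathbb R^d$ in a half-space. By this and the forward inequality of Theorem 1, the limit of $\|E_X-E_Y\|_{L^1}$ is $\lesssim\|E_T\|_{L^1}$. Finally, the $d$-th intrinsic volume is the integral of a fixed smooth form over the normal cycle, and $|V_d(X)-V_d(Y)|$ tends to the quantity in (7). Taking $\epsilon$ small proves Theorem 2. ∎

**Remark.** Theorem 1 fails without a mass bound. Take about $1/h$ disjoint thin prisms, and put a copy of the pyramid $C_\emptyset$ on top of each. The volume changes by $\asymp1$, while the ECT changes by $O(h^{d-1})$ in $L^1$.

## 6. Proof of Theorem 3

Let $G$ be an $L$-Lipschitz function that is a stratified Morse function on $X$ and $Y$. Its superlevel persistence modules on the two shapes are $L\varepsilon$-interleaved. By algebraic stability [CSGO], their bars can be matched so that endpoints move by at most $L\varepsilon$ and unmatched bars have length at most $2L\varepsilon$. Hence
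$$\int\bigl|\chi(X\cap\{G\ge t\})-\chi(Y\cap\{G\ge t\})\bigr|\,dt\le L\varepsilon\,\nu(G).\tag{8}$$
Here $\nu(G)$ counts the critical points on both shapes, weighted by the total Betti numbers of their Morse data. It bounds the number of finite endpoints of bars.

For height functions, the area formula gives $\int_{S^n}\nu\le M$. This proves the first inequality.

For the second, assume $\varepsilon\le1$ and put $T=\mathbf N_X-\mathbf N_Y$. The shears in Lemma 5 come from diffeomorphisms of $\mathbb R^d$. These change $\varepsilon$ and $M$ by bounded factors, and (8) applies to the images. It therefore suffices to prove $|T(f\Omega)|\lesssim M\sqrt\varepsilon$ for $f$ as in Lemma 5.

Use coordinates $(x,y)$ in the chart, and put $\rho=\sqrt\varepsilon$. After mollifying $f$, at a cost $\lesssim M\rho$, we may assume that $|\nabla^2f|\lesssim1/\rho$ and that $f$ is supported in $\{|x|<3\}$. Define
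$$G^s(x,y)=y_d+x\cdot p+sf(x,y),\qquad J_s(x,y)=\Bigl(\frac{x+s\,\partial_pf}{1+s\,\partial_{y_d}f},\ y\Bigr).$$
For $0\le s\le c\rho$, with $c$ small, $J_s$ is $C^1$-close to the identity. It is thus a uniformly bi-Lipschitz diffeomorphism. Also $|\partial_sJ_s|\lesssim1$, and $J_s$ is the identity off the support of $f$.

The map $J_s$ records the direction of $\nabla_yG^s$. Put $T^s=(J_s^{-1})_\#T$. This current annihilates $d_yG^s$.

By Sard's theorem, $G^s(x,\cdot)$ is a stratified Morse function for almost every $x$. The index formula [Fu; KS, §9.5] says that the intersection number of its gradient with the normal cycle, over a superlevel set, is the Euler characteristic of that set. In our notation,
$$T^s_x\{G^s\ge t\}=\chi(X\cap\{G^s(x,\cdot)\ge t\})-\chi(Y\cap\{G^s(x,\cdot)\ge t\}).$$
Since $\chi(X)=\chi(Y)$, the integral of this expression over $t$ is $T_x^s(G^s)$. By (8) and the area formula,
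$$V(s):=\int_{B_4}T^s_x(G^s)\,dx\qquad\text{satisfies}\qquad|V(s)|\lesssim M\varepsilon.$$

Let $\xi$ be the velocity field of the isotopy $J_s^{-1}$. It has only $x$-components and vanishes for $|x|\ge3$. Cartan's formula gives
$$\mathcal L_\xi(G^s\Omega)=d(G^s\iota_\xi\Omega)-d_yG^s\wedge\iota_\xi\Omega,$$
and $T^s$ annihilates both terms. Therefore $V'(s)=T^s(f\Omega)$. By the homotopy formula, this differs from $T(f\Omega)$ by $O(Ms)$. Integrating over $0\le s\le c\rho$ yields
$$|T(f\Omega)|\lesssim M\varepsilon/\rho+M\rho\lesssim M\sqrt\varepsilon.$$

For optimality, compare $B$ with the convex hull of a maximal $\sqrt\varepsilon$-separated subset of $S^n$. These convex bodies have bounded $\mathbf M^+$ and are $O(\varepsilon)$-close. The distance to the vertex set is 1-Lipschitz. Its integral against the Gauss curvature measure is zero for the polytope and $\gtrsim\sqrt\varepsilon$ for the ball. ∎

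## 7. Proof of Corollary 4

The distributional gradient of $E_X$ is given by the push-forward of $\mathbf N_X$ under $(y,v)\mapsto(v,y\cdot v)$. So $E_X$ has BV norm $\lesssim M$ on the $d$-dimensional cylinder $\Sigma$. By [BS], this BV ball can be covered by $\exp(C(M/\rho)^d)$ balls of radius $\rho$ in $L^1$.

Let $D(X,Y)$ be the probability that $E_X\ne E_Y$ at a uniform point of $\Sigma$. Since the transforms are integer-valued, the shapes of mass at most $M$ have a $\rho$-net for $D$ of size $\exp(C(M/\rho)^d)$. Take $\rho=C_0MN^{-1/(d+1)}$ with $C_0$ large; we may assume $\rho<1$. Let $\hat X$ be a net element that disagrees with the fewest observations.

Chernoff's bounds and a union bound show that, with the stated probability, both of the following hold for the unaltered values:

- The net element nearest to $X$ has at most $2\rho N$ disagreements.
- Every net element $Y$ with $D(X,Y)>4(\rho+\beta)$ has more than $2(\rho+\beta)N$ disagreements.

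The adversary changes each count by at most $\beta N$, so $D(X,\hat X)\le4(\rho+\beta)$. Now apply Theorem 1. ∎
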